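# Statistical inference for sparse sketches of arbitrary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse sketches such as CountSketch compress a dataset in one pass, and their worst-case error bounds hold for every input. Methods that estimate the distribution of the error are less general: they need data whose mass is spread over many rows, or a different sketch. For skewed data the error need not be normal, need not have a limit law, and can decay at an unknown rate. We show that its distribution can nevertheless be estimated from the sketch alone, uniformly over all inputs.

Our method, called folding, adapts the sub-randomization idea of Zhang, Lee and Dobriban. It adds rows of the sketch in pairs to obtain runs of half the size, and compares them with the full-size run. With $B$ buckets per block, these differences estimate the characteristic function of the error to within $9\sqrt{\log B/B}$. For CountSketch this is minimax optimal up to the logarithm. They are also consistent in Kolmogorov distance. We obtain confidence sets of near-oracle size for inner products, matrix products, least squares and principal components, with no condition on leverage.

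## 1 Introduction

Sparse random sketches are a basic tool for analyzing large datasets. They are used to summarize streams (Charikar et al., 2004), to hash features (Weinberger et al., 2009), and to solve regression problems in time proportional to the number of nonzero entries (Clarkson and Woodruff, 2013; Nelson and Nguyen, 2013). Their advantage over uniform sampling is that they work on every dataset, including those in which a few rows matter most. A user also needs to know how accurate the answer is on the data at hand. Can the error distribution be recovered from the sketch, for every dataset?

As an illustration, consider a regression with one covariate and about $\sqrt m$ influential observations, sketched to $m$ rows. The textbook 95% interval can have limiting coverage $0.79$, while the sandwich interval is too long by a factor of order $m^{1/4}$ (Example 4). For data that follow Zipf's law, an interval scaled by the true standard deviation is too long by a power of $m$ (Example 3).

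Existing inference for sparse sketches rests on normal approximations, which require the data to be delocalized (Ahfock et al., 2021; Lee and Ng, 2022; Wang et al., 2024). This excludes the inputs for which sketching is most needed. To our knowledge, no procedure was known to be consistent for the error law on all inputs, even for a single inner product.

We give such a procedure. Our starting point is *sub-randomization* (Zhang, Lee and Dobriban, 2023). It reruns a randomized algorithm at a smaller scale and treats the large-scale output as the truth. The differences, once rescaled, mimic the unknown error. This requires a limit law shared by the two scales, which sparse sketches lack in general. We therefore build the smaller runs out of the large one, by merging its buckets in pairs. We prove that the resulting differences approximately follow the law of the error itself, with no rescaling, whatever the data.

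Section 2 describes the model. Section 3 presents the method and its guarantees, and compares it with sub-randomization. Section 4 treats skewed frequency vectors, least squares and principal components. The proofs are in the Appendix.

### 1.1 Related work

Inference for sketched linear algebra has followed two routes. The first is pivotal. Ahfock et al. (2021) prove a central limit theorem for CountSketch when the largest leverage score vanishes. Lee and Ng (2022) consider independent rows under moment conditions. Wang et al. (2024) treat least squares and principal components for several sketches, including sparse ones, under delocalization conditions.

The second route is resampling. Lopes et al. (2018, 2019) bootstrap the rows of the sketch, with theory for sketches that have independent rows. Subsampling (Politis et al., 1999) and sub-randomization allow non-normal errors, but compare two scales through a common limit. Recent extensions of subsampling address few resamples (Paul and Kuchibhotla, 2026) and sequential stopping (Blanchet et al., 2026).

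In the streaming literature, the closest work is Ting (2018), who uses the other counters of a Count-Min sketch as samples from the error of a point query. Sesia et al. (2023) give conformal intervals for such queries. A point query involves one bucket, whereas our estimators are quadratic in the sketch and involve all collisions at once. For these, Rusu and Dobra (2007) observed that errors on skewed data are far smaller than the variance suggests.

Several of our tools have precedents. Merging buckets to halve a sketch appears in Matusevych et al. (2012), convolving sketches in Pagh (2013), and Fourier analysis of CountSketch errors in Minton and Price (2014). Theorems 1(a) and 2 are related to the universal Poisson and normal limits for monochromatic edges of unweighted graphs (Bhattacharya et al., 2017; Fang, 2015). Here the edges have arbitrary weights and random signs, and the law must also be estimated from one coloring. The telescoping in our proofs is Lindeberg's.

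**Notation.** We write $\|\cdot\|$ for the Euclidean or spectral norm, and $\|Z\|_{L^2}=(\mathbb E|Z|^2)^{1/2}$. The imaginary unit is $\mathrm i$, and $C$ is an absolute constant that may change between lines. In asymptotic statements all quantities may vary along a sequence of problems, whose index we suppress.

## 2 A sketching model: data and algorithmic stage

**Data stage.** The data form an arbitrary fixed matrix $A$ with rows $A_1^\top,\dots,A_n^\top$. The target is a function $\theta=T(G)$ of the Gram matrix $G=A^\top A$. If the data are random and independent of the sketch, our results hold conditionally on them.

**Algorithmic stage.** Let $B\ge4$ be a power of two. Label the $B$ buckets by the group $\mathbb G=\{0,1\}^{\log_2B}$, with addition $\oplus$ modulo two. Let $s\ge1$ be the number of blocks and $m=sB$. For $l\le s$ and $i\le n$, draw $h_{li}$ uniformly from $\mathbb G$ and $\sigma_{li}$ uniformly from $\{\pm1\}$, all independently. The $m\times n$ sketching matrix is
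$$
S_{(l,b),i}=s^{-1/2}\sigma_{li}\mathbf 1\{h_{li}=b\}.
$$
This is CountSketch when $s=1$, and the block construction of Kane and Nelson (2014) in general. We observe $SA$ and compute $\hat G=(SA)^\top SA$ and $\hat\theta=T(\hat G)$.

For $k\in\mathbb G\setminus\{0\}$, the *fold* $S_k$ is obtained by replacing each pair of rows $(l,b)$, $(l,b\oplus k)$ by their sum. It is a sketch of the same type with $B/2$ buckets, and $S_kA$ can be computed from $SA$. Let $\hat G_k=(S_kA)^\top S_kA$ and $\hat\theta_k=T(\hat G_k)$.

For an array $a=(a_{ij})_{i<j}$ of vectors in $\mathbb R^d$ and any $k\in\mathbb G$, define
$$
W_k=W_k(a)=\frac1s\sum_{l=1}^s\sum_{i<j}\sigma_{li}\sigma_{lj}\mathbf 1\{h_{li}\oplus h_{lj}=k\}\,a_{ij}. \tag{1}
$$
Expanding the products shows that, with $a_{ij}=A_iA_j^\top+A_jA_i^\top$,
$$
\hat G-G=W_0,\qquad \hat G_k-\hat G=W_k\quad(k\neq0). \tag{2}
$$
For linear $T$, the differences $\hat\theta-\theta$ and $\hat\theta_k-\hat\theta$ thus have the form (1), with array $T(a_{ij})$. The error $W_0$ is hidden, but the other $B-1$ sums are observed. The terms of (1) are uncorrelated, so for fixed vectors $x,y$,
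$$
\mathbb E\,(x^\top S^\top Sy-x^\top y)^2\le 2\|x\|^2\|y\|^2/m. \tag{3}
$$

**Example 1** (Inner products). Let $A=(x,y)$ and $\theta=x^\top y$. This covers join sizes, second frequency moments and hashed kernels. For $k\neq0$ we have $W_k=\sum_{l,b}(Sx)_{(l,b)}(Sy)_{(l,b\oplus k)}$. The fast Walsh–Hadamard transform gives all of these in time $O(m\log B)$. Matrix products $X^\top Y$ are handled entrywise.

**Example 2** (Least squares). Let $A=(X,y)$ and $\theta=(X^\top X)^{-1}X^\top y$. Then $\hat\theta$ solves the sketched problem, and $\hat\theta_k$ solves the folded one.

## 3 Inference via folding

We use either all folds $k\neq0$, which we denote by $K=\infty$, or $K$ folds drawn independently and uniformly from $\mathbb G\setminus\{0\}$.

**Definition** (The folding distribution). The folding distribution $\hat L$ is the empirical distribution of the pseudo-errors $\hat\theta_k-\hat\theta$ over the folds used.

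Given a distance $\mathrm{dist}$, write $e_0=\mathrm{dist}(\hat\theta,\theta)$ and $e_k=\mathrm{dist}(\hat\theta_k,\hat\theta)$. The *oracle radius* at level $\gamma$ is
$$
q(\gamma)=\inf\{t\ge0:\mathbb P(e_0\le t)\ge\gamma\}.
$$

> **Algorithm 1** (Folding confidence set)
>
> *Input:* the sketch $SA$, a level $1-\alpha$, and a small $\epsilon>0$.
>
> 1. Compute $\hat\theta$.
> 2. For each fold used, compute $\hat\theta_k$ and $e_k$.
> 3. Let $\hat q$ be the empirical $(1-\alpha)$-quantile of the $e_k$.
> 4. Return $\{\vartheta:\mathrm{dist}(\hat\theta,\vartheta)\le(1+\epsilon)\hat q\}$.

The algorithm does not return to the data, and uses no variance estimate or rate of convergence.

### 3.1 The law of the error

Let $J$ be the law that (1) would have if all collisions were independent. That is, $J$ is the law of $s^{-1}\sum_l\sum_{i<j}\xi_{lij}a_{ij}$, where the $\xi_{lij}$ are independent, equal to $1$ or $-1$ with probability $1/(2B)$ each, and zero otherwise. Its characteristic function is
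$$
\varphi(\omega)=\prod_{i<j}\Big(1-\frac{1-\cos(\omega^\top a_{ij}/s)}{B}\Big)^s .
$$

**Theorem 1** (Characteristic functions). *For all $n,d,s$, every array $a$, and every $\omega\in\mathbb R^d$:*

*(a) For each $k\in\mathbb G$, we have $|\mathbb Ee^{\mathrm i\omega^\top W_k}-\varphi(\omega)|\le2B^{-1/2}$.*

*(b) The observed sums satisfy*
$$
\Big\|\frac1{B-1}\sum_{k\neq0}e^{\mathrm i\omega^\top W_k}-\mathbb Ee^{\mathrm i\omega^\top W_0}\Big\|_{L^2}\le9\sqrt{\frac{\log B}{B}} .
$$

Neither bound depends on the data or on the frequency. No method can improve the exponent in (b).

**Proposition 1** (Lower bound). *Let $s=1$. There is an absolute $c>0$ such that, for each $B$ and all large enough $n$, every function $\hat\varphi$ of $(S,Sx)$ satisfies*
$$
\sup_{x\in\mathbb R^n}\Big\|\hat\varphi-\mathbb Ee^{\mathrm i\sqrt B(\|Sx\|^2-\|x\|^2)}\Big\|_{L^2}\ge cB^{-1/2}.
$$

The error may have atoms and may spread over arbitrarily many orders of magnitude. Closeness of characteristic functions therefore does not by itself give closeness of distribution functions. The next result supplies this.

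**Theorem 2** (Uniform consistency). *Let $T$ be linear and real-valued, and use all folds. For every input,*
$$
\sup_x\big|\mathbb P(\hat\theta-\theta\le x)-J(-\infty,x]\big|\le CB^{-1/15},
$$
$$
\mathbb E\sup_x\big|\hat L(-\infty,x]-\mathbb P(\hat\theta-\theta\le x)\big|\le CB^{-1/30}.
$$

We have not optimized these exponents.

**Remark** (The median of several sketches). Streaming systems often report the median of an odd number $r$ of independent CountSketch estimates. If each error has distribution function $F$, the error of the median has distribution function $\mathbb P\{\mathrm{Bin}(r,F(x))>r/2\}$. This is $r$-Lipschitz in $F(x)$. Substituting the folding distribution for $F$ thus gives a uniformly consistent estimate for each fixed $r$.

### 3.2 Inference on linear targets

Allowing the factor $1+\epsilon$ gives faster rates, and also covers vector targets.

**Theorem 3** (Coverage and size for linear targets). *Let $T$ be linear with values in $\mathbb R^d$, and let $0<\epsilon\le1$. Put $u=\delta^{2/3}$, where*
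$$
\delta=K^{-1/2}+\begin{cases}9\sqrt{\log B/B}\,\{2+\log(3/\epsilon)\}^d&\text{for the maximum norm,}\\[2pt] 11\,B^{-\epsilon^2/80}&\text{for the Euclidean norm.}\end{cases}
$$
*For every input, each of the inequalities*
$$
\hat q\ge \frac{q(1-\alpha-u)}{1+\epsilon},\qquad \hat q\le(1+\epsilon)\,q(1-\alpha+u)
$$
*holds with probability at least $1-u$. Moreover,*
$$
\mathbb P\{e_0\le(1+\epsilon)\hat q\}\ge1-\alpha-2u,\qquad \mathbb P\{e_0<\hat q/(1+\epsilon)\}\le1-\alpha+2u .
$$

For an inner product, take all folds and $\epsilon=1/B$. Then $u\le CB^{-1/3}\log B$. The Euclidean bound is slower, but it does not depend on $d$. It covers the Frobenius error of a matrix product of any size.

### 3.3 Inference on nonlinear targets

For a nonlinear target, the linear term may be far smaller than its worst-case bound. We therefore measure the remainder relative to the linear term itself.

**Theorem 4** (Coverage and size for nonlinear targets). *Let $B,K\to\infty$. Suppose there are arrays $a$, of any dimension, and numbers $\eta\to0$ and $\rho\ge0$ such that*
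$$
\max_{k\in\mathbb G}\ \mathbb P\Big\{\big|e_k-\|W_k\|\big|>\eta(\|W_0\|+\|W_k\|)+\rho\Big\}\to0. \tag{4}
$$
*Then, for fixed $0<\epsilon<\alpha<1$,*
$$
\liminf\mathbb P\{e_0\le(1+\epsilon)\hat q+3\rho\}\ge1-\alpha,
$$
$$
\mathbb P\{\hat q\le(1+\epsilon)q(1-\alpha+\epsilon)+\epsilon e_0+3\rho\}\to1 .
$$

When $\rho=0$, Algorithm 1 is asymptotically valid. Its radius is then nearly the oracle radius, up to a small fraction of the realized error.

### 3.4 Connecting folding with sub-randomization

Both methods center small runs at a large run. They differ in how the two scales are linked. Sub-randomization uses independent runs and assumes that their errors agree in law after rescaling. For sparse sketches this can fail. In Example 4 below, the error is a multiple of a difference of Poisson variables, and changing $B$ changes the Poisson mean.

Folding uses nested runs. By (2), the error of a folded run is $W_0+W_k$. The first term comes from the old collisions and the second from the new ones. A given pair of rows is equally likely to contribute to either term, so subtracting the large run leaves an approximate copy of its error.

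For row sampling, the variance of a half-sample estimate around the full-sample estimate is likewise known to match the variance of the error (Shao and Wu, 1989). But a row that is not sampled leaves no trace, so no guarantee can hold for all inputs. A sparse sketch retains a contribution from every row.

## 4 Examples

### 4.1 Skewed frequency vectors

**Example 3** (Zipf's law). Let $s=1$, $n\ge2$, and $x_i=i^{-z}$ with $z>1/2$. Estimate $\|x\|^2$, so that $a_{ij}=2(ij)^{-z}$. The standard deviation of the error is of order $B^{-1/2}$.

A union bound for the pairs with $a_{ij}>t$, and Chebyshev's inequality for the rest, give for small $t$
$$
\mathbb P(|W_0|>t)\le\frac1B\sum_{i<j}\min(1,a_{ij}^2/t^2)\le \frac{C_z\,t^{-1/z}\log(1/t)}{B}.
$$
The oracle radius is therefore $O\{(\log B/B)^z\}$. By Theorem 3, folding attains this order without knowing $z$.

### 4.2 Least squares with arbitrary leverage

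We begin with the example from the Introduction.

**Example 4** (Few influential observations). Let $s=1$ and $B=N^2$. Let $x_i=1$ and $y_i=(-1)^i$ for $i\le N$, with all other rows zero. The least squares coefficient is zero, and its estimate is $\hat\beta=W_0/\|Sx\|^2$ with $a_{ij}=y_i+y_j$ for $i<j\le N$.

About $B/4$ entries of the array equal $\pm2$, and the rest vanish. Only $O_P(1)$ pairs of nonzero rows collide, so $\|Sx\|^2=N+O_P(1)$. By Theorem 1(a),
$$
N\hat\beta\Rightarrow2(\Pi-\Pi'),
$$
where $\Pi,\Pi'$ are independent Poisson variables with mean $1/8$.

The classical standard error is $(1+o_P(1))/N$. The 95% normal interval thus has limiting coverage $\mathbb P(\Pi=\Pi')\approx0.791$. The sandwich standard error is $(1+o_P(1))N^{-1/2}$, which exceeds the scale of the error by the factor $B^{1/4}$.

We now turn to the general case. Let $X\in\mathbb R^{n\times d}$ have full column rank, and let $U$ be an orthonormal basis of its range. Let $\beta$ be the least squares solution, with residual $r=y-X\beta$. For $c\in\mathbb R^d$, put
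$$
\varsigma=\|r\|\{c^\top(X^\top X)^{-1}c\}^{1/2},\qquad \hat\varsigma=\|S(y-X\hat\beta)\|\{c^\top(X^\top S^\top SX)^{-1}c\}^{1/2}.
$$
Pseudoinverses are used if a sketched design is singular.

**Proposition 2** (Sketched least squares). *Let $B,K\to\infty$ and $d/m\to0$. Suppose that $\|U^\top S^\top SU-I\|\to_P0$, and that the same holds with $B/2$ buckets.*

*(a) For $\mathrm{dist}(\beta,\beta')=\|SX(\beta-\beta')\|$, Theorem 4 applies with $\rho=0$.*

*(b) For $\mathrm{dist}(\beta,\beta')=|c^\top(\beta-\beta')|$, Theorem 4 applies with $\rho=\kappa d\varsigma/(4m)$, for any $\kappa\to\infty$. The interval*
$$
c^\top\hat\beta\pm\{(1+\epsilon)\hat q+\kappa d\hat\varsigma/m\}
$$
*has asymptotic coverage at least $1-\alpha$.*

The hypothesis is the usual subspace embedding property. By (3), it holds for every design if $d^2/m\to0$. With polylogarithmic $s$, it holds for $m$ nearly linear in $d$ (Nelson and Nguyen, 2013). The extra term in (b) is negligible relative to the worst-case error scale $\varsigma/\sqrt m$ when $\kappa d/\sqrt m\to0$.

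### 4.3 Principal components

Let $v$ be the leading unit eigenvector of $G$, and let $g>0$ be the gap between its two largest eigenvalues.

**Proposition 3** (Sketched principal components). *Let $B,K\to\infty$ and $\|A\|_F^2/(g\sqrt m)\to0$. For the target $v$, with the sine of the angle as distance, Theorem 4 applies with $\rho=0$.*

## 5 Summary and discussion

We have shown that one sparse sketch determines its own error distribution, with an accuracy that is uniform over all inputs. The estimate comes from half-size runs nested in the original one. It yields valid confidence sets when the error is not normal, has no limit, or has an unknown rate.

Our analysis assumes fully independent hashing. The rates in Theorem 2 and in the Euclidean case of Theorem 3 are slow and probably not sharp. It would be useful to improve them, and to treat hash functions with limited independence and sketches of tensor products.

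## 6 Appendix

### 6.1 Proof of Theorem 1

Put $c_{ij}=\omega^\top a_{ij}/s$. Reveal the pairs $(h_{lj},\sigma_{lj})$ one at a time, in lexicographic order of $(l,j)$. Number the steps $t=1,\dots,N=sn$, and let $(\mathcal F_t)$ be the resulting filtration.

At step $t=(l,j)$, write $(h,\sigma)=(h_{lj},\sigma_{lj})$ and define the $\mathcal F_{t-1}$-measurable variables
$$
Z_b=\sum_{i<j}c_{ij}\sigma_{li}\mathbf 1\{h_{li}=b\},\qquad \phi_t=\frac1B\sum_b\cos Z_b .
$$
This step adds $\sigma Z_{h\oplus k}$ to $\omega^\top W_k$. For every $k$,
$$
\mathbb E(e^{\mathrm i\sigma Z_{h\oplus k}}\mid\mathcal F_{t-1})=\phi_t .
$$
With $\mu_i=(1-\cos c_{ij})/B$, independence gives $p_t:=\mathbb E\phi_t=\prod_{i<j}(1-\mu_i)$. Hence $\prod_tp_t=\varphi(\omega)$.

**Lemma 1** (One step).

*(i) We have $\|\phi_t-p_t\|_{L^2}\le2B^{-1/2}(1-p_t)$.*

*(ii) Let $g_k$ be $\mathcal F_{t-1}$-measurable with $|g_k|\le1$, and let $D=B^{-1}\sum_kg_k(e^{\mathrm i\sigma Z_{h\oplus k}}-\phi_t)$. Then*
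$$
\mathbb E|D|^2\le16B^{-1}\log(\sqrt2B)(1-p_t).
$$

*Proof.* (i) Draw $b,b'\in\mathbb G$ and a sign $\varepsilon$ uniformly and independently. Then $\mathbb E\phi_t^2=\mathbb E\cos(Z_b+\varepsilon Z_{b'})$. Given $(b,b',\varepsilon)$, this expectation equals $\prod_{i<j}(1-\nu_i)$, where

- $\nu_i=2\mu_i$ if $b\ne b'$;
- $\nu_i=(1-\cos2c_{ij})/B$ if $b=b'$ and $\varepsilon=1$;
- $\nu_i=0$ if $b=b'$ and $\varepsilon=-1$.

In all cases $0\le\nu_i\le\min(1,4\mu_i)$. Direct averaging gives $\mathbb E(1-\nu_i)=(1-\mu_i)^2$. Therefore
$$
\operatorname{Var}\phi_t=\mathbb E\prod_i(1-\nu_i)-\prod_i\mathbb E(1-\nu_i).
$$
When $b\neq b'$, the random product is at most $p_t^2$. So $\operatorname{Var}\phi_t\le1/B$.

For a second bound, telescope the difference:
$$
\operatorname{Var}\phi_t\le\sum_i\Big|\operatorname{Cov}\Big(\prod_{i'<i}(1-\nu_{i'}),\,\nu_i\Big)\Big|.
$$
We have $|\nu_i-2\mu_i|\le2\mu_i\mathbf 1\{b=b'\}$. The two variables in the covariance thus have standard deviations at most $2B^{-1/2}\sum_{i'<i}\mu_{i'}$ and $2B^{-1/2}\mu_i$. With $\mu=\sum_i\mu_i$, we get $\operatorname{Var}\phi_t\le2\mu^2/B$. The claim follows from
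$$
\min(1,\sqrt2\mu)\le2(1-e^{-\mu})\le2(1-p_t).
$$

(ii) As a function of $h$, $D$ is a convolution on $\mathbb G$. For a character $\chi$ of $\mathbb G$, let
$$
U_\chi=\sum_b\chi(b)(\cos Z_b-\phi_t),\qquad V_\chi=\sum_b\chi(b)\sin Z_b .
$$
The Fourier coefficients $B^{-1}\sum_kg_k\chi(k)$ have squared moduli summing to at most one. Parseval's identity gives
$$
\mathbb E(|D|^2\mid\mathcal F_{t-1})\le B^{-2}\max_\chi(U_\chi^2+V_\chi^2).
$$

The law of $(Z_b)$ is invariant under permutations and sign changes of the coordinates. These operations preserve $R=\sum_b(1-\cos Z_b)$. Applying independent random signs turns $V_\chi$ into a Rademacher sum whose squared coefficients add to at most $2R$.

For the trivial character, $U_\chi=0$. Otherwise, choose $b_0$ with $\chi(b_0)=-1$, and swap each pair $\{b,b\oplus b_0\}$ independently with probability $1/2$. This turns $U_\chi$ into a Rademacher sum with coefficients $\pm(\cos Z_b-\cos Z_{b\oplus b_0})$. Their squares also add to at most $2R$.

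A Rademacher sum $X$ with variance at most $w$ satisfies $\mathbb Ee^{X^2/(4w)}\le\sqrt2$. Jensen's inequality and a sum over the $B$ characters then give
$$
\mathbb E(\max_\chi U_\chi^2\mid R)\le8R\log(\sqrt2B),
$$
and the same bound for $V_\chi$. Both hold trivially when $R=0$. Finally, $\mathbb ER=B(1-p_t)$. ∎

**Proof of Theorem 1.** Let $T_{t,k}$ be the part of $\omega^\top W_k$ revealed after $t$ steps, and let $Q_t=\prod_{t'>t}p_{t'}$. Then
$$
\sum_tQ_t(1-p_t)=\sum_t(Q_t-Q_{t-1})\le1 .
$$
Telescoping gives
$$
\mathbb Ee^{\mathrm iT_{N,k}}-\varphi(\omega)=\sum_tQ_t\,\mathbb E\big[e^{\mathrm iT_{t-1,k}}(\phi_t-p_t)\big].
$$
Lemma 1(i) now proves (a).

For (b), let $\Phi_t=B^{-1}\sum_ke^{\mathrm iT_{t,k}}$ and $D_t=\Phi_t-\phi_t\Phi_{t-1}$. The $D_t$ are martingale differences of the form in Lemma 1(ii), and
$$
\Phi_N-\varphi(\omega)=\sum_tQ_t(\phi_t-p_t)\Phi_{t-1}+\sum_tQ_tD_t .
$$
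The first sum has $L^2$ norm at most $2B^{-1/2}$, by Lemma 1(i). The second has $L^2$ norm at most $4\{\log(\sqrt2B)/B\}^{1/2}$, by orthogonality and Lemma 1(ii).

Removing $k=0$ from the average changes it by at most $2/B\le B^{-1/2}$. Adding the bound from (a) gives $\{5+4\log^{1/2}(\sqrt2B)\}B^{-1/2}$. For $B\ge4$, this is at most $9\sqrt{\log B/B}$. ∎

### 6.2 Proof of Proposition 1

Draw $x\sim N(0,wI_n/n)$, where $w$ is $w_0=1$ or $w_1=1+B^{-1/2}$. Given $S$, the vector $Sx$ has at most $B$ nondegenerate independent Gaussian coordinates. The Kullback–Leibler divergence between the two laws of $(S,Sx)$ is therefore at most
$$
\tfrac B2(w_1-1-\log w_1)\le\tfrac14 .
$$
By Pinsker's inequality, the two error probabilities of any test add to at least $0.6$.

Let $n\to\infty$ with $B$ fixed. Then $\|x\|^2\to_Pw$ and $\max_i|x_i|\to_P0$. By the Lindeberg theorem, the law of $Sx$ given $x$ converges in probability to $N(0,wI_B/B)$. The quantity to be estimated thus converges in probability to
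$$
\varphi_w=\mathbb Ee^{\mathrm iw(\chi_B^2-B)/\sqrt B},\qquad |\varphi_w|=(1+4w^2/B)^{-B/4}.
$$
On $[1,3/2]$ the derivative of $|\varphi_w|$ is at most $-c'$, for an absolute $c'>0$. Hence $|\varphi_{w_0}-\varphi_{w_1}|\ge c'B^{-1/2}$.

Suppose $\hat\varphi$ has maximal $L^2$ error $\mathcal R$, and choose the $\varphi_w$ nearer to $\hat\varphi$. By Chebyshev's inequality, the error probabilities of this test add to at most $32B\mathcal R^2/c'^2+o(1)$. This forces $\mathcal R\ge cB^{-1/2}$. ∎

### 6.3 Proof of Theorem 2

We treat large entries by a direct comparison and small entries by Lemma 1.

**Splitting the array.** Let $c_{ij}=a_{ij}/s$ and $M=B^{1/7}$. For $\tau>0$, put
$$
w_{ij}=\min(1,c_{ij}^2/\tau^2),\qquad \Lambda(\tau)=\frac sB\sum_{i<j}w_{ij}.
$$
If $\Lambda(0+)>M$, choose $\tau$ with $\Lambda(\tau)=M$. Otherwise choose $\tau$ below every nonzero $|c_{ij}|$. Call a pair *heavy* if $|c_{ij}|>\tau$, and *light* otherwise.

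Write $W_k=H_k+\tau Y_k$, where the two terms collect the heavy and light pairs. Let $(H',Y')$ be the corresponding variables with independent collisions. Then $\mathbb EY_k^2=\mathbb EY'^2\le M$.

Relabel the rows so that the degrees $\sum_{i\neq j}w_{ij}$ decrease in $j$. The degrees add to at most $2MB$, so $\sum_{i<j}w_{ij}\le\min(j,2MB/j)$. For the step $t=(l,j)$, the number $\lambda_t=B^{-1}\sum_{i<j}w_{ij}$ therefore satisfies
$$
\lambda_t\le\lambda_*:=\sqrt{2M/B}\le1,\qquad\sum_t\lambda_t\le M .
$$

**A comparison.** Let $f(y,z)=g(y)e^{\mathrm i\omega z}$, where $g$ is any function with $|g|\le1$. We claim that both
$$
|\mathbb Ef(H_0,Y_0)-\mathbb Ef(H',Y')|\quad\text{and}\quad\mathbb E\Big|\frac1B\sum_kf(H_k,Y_k)-\mathbb Ef(H',Y')\Big| \tag{5}
$$
are at most $C(1+\omega^2)B^{-1/14}$.

Use the filtration of Section 6.1. Now $T_{t,k}$ and $Z_b=(Z_b^H,Z_b^Y)$ have two components. Unconditionally, each increment $\sigma Z_{h\oplus k}$ has the same law as its counterpart with independent collisions.

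Let $f_t(x)$ be the expectation of $f$ at $x$ plus independent copies of the increments after step $t$. Then $f_N=f$ and $f_0(0)=\mathbb Ef(H',Y')$. Moreover, $f_t(y,z)=g_t(y)e^{\mathrm i\omega z}$ with $|g_t|\le1$. Define
$$
\Psi_t(x)=\frac1{2B}\sum_b\{f_t(x+Z_b)+f_t(x-Z_b)\}.
$$
We have $\mathbb E\{f_t(T_{t,k})\mid\mathcal F_{t-1}\}=\Psi_t(T_{t-1,k})$. For fixed $x$, we also have $\mathbb E\Psi_t(x)=f_{t-1}(x)$.

Let $\phi_t,p_t$ be as in Lemma 1 for the sums $\omega Z_b^Y$, so that $1-p_t\le\omega^2\lambda_t/2$. Let $\mathcal H$ be the set of $i<j$ that form a heavy pair with $j$, so that $|\mathcal H|\le B\lambda_t$. Considering separately the buckets with no, one, or several members of $\mathcal H$, we find
$$
\Big|e^{-\mathrm i\omega z}\Psi_t(y,z)-g_t(y)\phi_t-\frac1{2B}\sum_{i\in\mathcal H}\sum_\pm\{g_t(y\pm c_{ij})-g_t(y)\}\Big|\le\mathcal R_t,
$$
where
$$
\mathcal R_t=\frac1B\sum_{i\in\mathcal H}\Big(4\cdot\mathbf 1\{h_{li}=h_{li'}\text{ for some }i'\in\mathcal H\setminus\{i\}\}+2|\omega Z^Y_{h_{li}}|\Big).
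$$
The double sum in the first display is deterministic. The bound $\mathcal R_t$ does not depend on $(y,z)$, and $\mathbb E\mathcal R_t\le4\lambda_t^2+2|\omega|\lambda_t^{3/2}$. With Lemma 1(i), this gives
$$
\sum_t\mathbb E\sup_x|\Psi_t(x)-f_{t-1}(x)|\le\sum_t\big(\omega^2B^{-1/2}\lambda_t+2\mathbb E\mathcal R_t\big)\le C(1+\omega^2)M\lambda_*^{1/2}.
$$
Since $M\lambda_*^{1/2}=2^{1/4}B^{-1/14}$, telescoping bounds the first quantity in (5).

For the second, we must also bound the sum of the martingale differences
$$
D_t=B^{-1}\sum_k\{f_t(T_{t,k})-\Psi_t(T_{t-1,k})\}.
$$
The heavy increment is nonzero for at most $B\lambda_t$ values of $k$. Ignoring it changes $D_t$ by at most $4\lambda_t$. What remains has the form in Lemma 1(ii), with $g_k=f_t(T_{t-1,k})$. Hence
$$
\sum_t\mathbb E|D_t|^2\le C\sum_t\Big(\omega^2\lambda_t\frac{\log B}{B}+\lambda_t^2\Big)\le C(1+\omega^2)M\lambda_* .
$$
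This proves the claim.

**Smoothing.** If $\Lambda(0+)\le M$, the light part vanishes. We then apply (5) with $\omega=0$ and $g$ the indicator of a half-line.

Otherwise, fix smooth functions $\varrho,\varpi$ with values in $[0,1]$. Let $\varrho$ equal one on $(-\infty,0]$ and zero on $[1,\infty)$. Let $\varpi$ equal one on $[-1,1]$ and zero outside $[-2,2]$. The function $\psi_x(y,z)=\varpi(z/M)\varrho\{z+(y-x)/\tau\}$ satisfies
$$
\mathbf 1\{y+\tau z\le x\}-\mathbf 1\{|z|>M\}\le\psi_x(y,z)\le\mathbf 1\{y+\tau z<x+\tau\}.
$$
As a function of $z$, it has $L^1$ norm at most $4M$, and its first and fourth derivatives have $L^1$ norm at most $C$. Its Fourier transform in $z$ is thus at most $C\min(M,|\omega|^{-1},\omega^{-4})$, uniformly in $x$ and $y$. By Fourier inversion, the quantities in (5) with $f=\psi_x$ are at most $CB^{-1/14}\log B$.

Chebyshev's inequality gives $\mathbb P(|Y_k|>M)\le1/M$, and the same for $Y'$. We also use the following inequality of Esseen (1968). If $X_i$ are independent, with independent copies $X_i'$, then
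$$
\sup_x\mathbb P\Big(x\le\sum_iX_i\le x+\tau\Big)\le C\Big(\sum_i\mathbb E\min\{1,(X_i-X_i')^2/\tau^2\}\Big)^{-1/2}.
$$
For the summands of $J$, the sum on the right is at least $\Lambda(\tau)=M$. So $J[x-\tau,x+\tau]\le CB^{-1/14}$.

Now apply the comparison to $\psi_x$ and $\psi_{x-\tau}$, and recall that removing $k=0$ costs at most $2/B$. In both cases of the splitting, each open or closed half-line $I$ with right endpoint $x$ satisfies
$$
|\mathbb P(W_0\in I)-J(I)|+\mathbb E|\hat L(I)-J(I)|\le CB^{-1/15}.
$$
This proves the first assertion. For the second, apply the last bound at the quantiles of $J$ of orders $1/r,\dots,(r-1)/r$. By monotonicity,
$$
\mathbb E\sup_x|\hat L(-\infty,x]-J(-\infty,x]|\le1/r+CrB^{-1/15}.
$$
Take $r=\lceil B^{1/30}\rceil$. ∎

### 6.4 Proof of Theorem 3

In this proof, $\|\cdot\|$ is the norm under consideration. We construct $\psi:\mathbb R^d\to[0,1]$ with $\psi\ge1-\eta$ on $\{\|x\|\le1\}$ and $\psi\le\eta$ on $\{\|x\|\ge1+\epsilon\}$. It will have the form $\psi(x)=\int e^{\mathrm i\omega^\top x}\,\mathsf m(d\omega)$, for a measure of total variation at most $\mathsf M$.

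**Maximum norm.** For $d=1$, convolve the indicator of $[-b_1,b_1]$ with the uniform density on $[-b_2,b_2]$, where $b_1=1+\epsilon/2$ and $b_2=\epsilon/2$. Then $\eta=0$, and the total variation is
$$
\frac2\pi\int_0^\infty\frac{|\sin(b_1\omega)\sin(b_2\omega)|}{b_2\omega^2}\,d\omega\le2+\log(3/\epsilon).
$$
For general $d$, take the product over the coordinates.

**Euclidean norm.** Let $y_1=e^{-1}$, $y_2=e^{-(1+\epsilon)^2}$ and $N=\lfloor\frac14\log B\rfloor$. Put
$$
\psi(x)=\mathbb P\big\{\mathrm{Bin}(N,e^{-\|x\|^2})\ge N(y_1+y_2)/2\big\}.
$$
We have $y_1-y_2\ge e^{-1}(1-e^{-2})\epsilon$. Hoeffding's inequality therefore allows $\eta=e^{-N\epsilon^2/20}$.

The function $\psi$ is a polynomial in $e^{-\|x\|^2}$ whose absolute coefficients add to at most $3^N$. Each power of $e^{-\|x\|^2}$ is a characteristic function, in any dimension. So we may take $\mathsf M=3^N$.

**Quantiles.** In both cases, $2\eta+9\mathsf M\sqrt{\log B/B}+K^{-1/2}\le\delta$. For $t>0$, let
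$$
\Delta_t=2\eta+\Big|\int\psi(x/t)\,\hat L(dx)-\mathbb E\psi(W_0/t)\Big| .
$$
By Theorem 1(b) and Minkowski's inequality, $\|\Delta_t\|_{L^2}\le\delta$. Here the term $K^{-1/2}$ accounts for sampling the folds. Thus $\mathbb P(\Delta_t\ge u)\le u$. By the choice of $\psi$,
$$
\hat L\{\|x\|\le t\}\le\mathbb P\{e_0<(1+\epsilon)t\}+\Delta_t,
$$
$$
\hat L\{\|x\|\le(1+\epsilon)t\}\ge\mathbb P(e_0\le t)-\Delta_t .
$$

Apply the first inequality at $t=q(1-\alpha-u)/(1+\epsilon)$. If $\Delta_t<u$, its left side is below $1-\alpha$, so $\hat q\ge t$. If $t=0$ there is nothing to prove.

Apply the second at $t=q(1-\alpha+u)$. If $\Delta_t<u$, then $\hat q\le(1+\epsilon)t$. If $t=\infty$ there is nothing to prove. If $t=0$, use instead a positive $t$ such that $(1+\epsilon)t$ is below all of the finitely many nonzero values that the $e_k$ can take.

The coverage bounds follow from $\mathbb P\{e_0<q(\gamma)\}\le\gamma\le\mathbb P\{e_0\le q(\gamma)\}$ for $0<\gamma\le1$. ∎

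### 6.5 Proof of Theorem 4

Let $\gamma=1-\alpha$, and fix $0<w<\min(\epsilon,\gamma)/3$. Let $\tilde q$ be the empirical quantile function of the $\|W_k\|$ over the folds used. Let $q_W$ be the quantile function of $\|W_0\|$. The proof of Theorem 3 applies to any array.

By (4) and Markov's inequality, with probability tending to one the event in (4) does not occur for $k=0$, and occurs for at most a fraction $w$ of the folds. In that case,
$$
(1-\eta)\tilde q(\gamma-w)-\eta\|W_0\|-\rho\le\hat q\le(1+\eta)\tilde q(\gamma+w)+\eta\|W_0\|+\rho, \tag{6}
$$
$$
(1-2\eta)\|W_0\|-\rho\le e_0\le(1+2\eta)\|W_0\|+\rho. \tag{7}
$$

By Theorem 3, $\|W_0\|\le(1+\epsilon/2)\tilde q(\gamma-w)$ with probability at least $\gamma-w-o(1)$. Together with (6), this gives
$$
\|W_0\|\le\{1+\epsilon/2+o(1)\}(\hat q+\rho).
$$
By (7), we then eventually have $e_0\le(1+\epsilon)\hat q+3\rho$. Letting $w\to0$ proves the coverage claim.

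Theorem 3 also gives $\tilde q(\gamma+w)\le(1+\epsilon/2)q_W(\gamma+2w)$ with probability tending to one. By (7), eventually
$$
(1-2\eta)q_W(\gamma+2w)\le q(\gamma+3w)+\rho .
$$
Substitute these bounds and $\|W_0\|\le(e_0+\rho)/(1-2\eta)$ into the right side of (6). This proves the bound on $\hat q$. ∎

### 6.6 Proof of Proposition 2

All statements are invariant under a change of basis, so assume $X=U$. Let $E=U^\top S^\top SU-I$, and define $E_k$ in the same way from $S_k$. Take $a_{ij}=U_ir_j+U_jr_i$, where $U_i^\top$ is the $i$th row of $U$. Since $U^\top r=0$,
$$
\hat\beta-\beta=(I+E)^{-1}W_0,\qquad\hat\beta_k-\beta=(I+E_k)^{-1}(W_0+W_k).
$$
The law of $E_k$ does not depend on $k$. There is thus $\eta\to0$ such that $\|E\|,\|E_k\|\le\eta\le1/2$ with probability tending to one, uniformly in $k$. We work on this event.

(a) We have
$$
\|\hat\beta-\beta-W_0\|\le2\eta\|W_0\|,\qquad\|\hat\beta_k-\hat\beta-W_k\|\le2\eta(2\|W_0\|+\|W_k\|).
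$$
Also $|\|SUz\|-\|z\||\le\eta\|z\|$ for every $z$. So (4) holds with $C\eta$ in place of $\eta$, and $\rho=0$.

(b) We have $|c^\top(\hat\beta-\beta-W_0)|\le2\|Ec\|\|W_0\|$. By (3),
$$
\mathbb E\|Ec\|^2\le2d\|c\|^2/m,\qquad\mathbb E\|W_0\|^2\le2d\|r\|^2/m .
$$
The bound $2\|Ec\|\|W_0\|$ therefore has expectation at most $4d\varsigma/m$. The same argument applies to $S_k$, with $m/2$ rows. By Markov's inequality, (4) holds for the array $c^\top a_{ij}$, with $\eta=0$ and $\rho=\kappa d\varsigma/(4m)$.

Finally, by (3) and $d/m\to0$,
$$
\|S(y-X\hat\beta)\|^2=\|Sr\|^2-W_0^\top(I+E)^{-1}W_0=\{1+o_P(1)\}\|r\|^2 .
$$
Hence $\hat\varsigma=\{1+o_P(1)\}\varsigma$. So $\kappa d\hat\varsigma/m\ge3\rho$ with probability tending to one. ∎

### 6.7 Proof of Proposition 3

Let $\lambda$ be the largest eigenvalue of $G$, and let $R$ be the pseudoinverse of $\lambda I-G$. Then $\|R\|=1/g$ and $Rv=0$.

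Let $\Delta$ be symmetric with $\|\Delta\|\le\eta g$ and $\eta\le1/4$. The largest eigenvalue $\lambda'$ of $G+\Delta$ is simple, and $|\lambda'-\lambda|\le\eta g$. Its eigenvector is not orthogonal to $v$, so it can be written as $v+z$ with $z\perp v$. Applying $R$ to the eigenvalue equation gives
$$
z=R\Delta v+R\Delta z-(\lambda'-\lambda)Rz .
$$
Hence $\|z-R\Delta v\|\le2\eta\|z\|$. It follows that $\|z-R\Delta v\|\le4\eta\|R\Delta v\|$ and $\|z\|\le2\eta$.

By (3), $\mathbb E\|\hat G-G\|_F^2\le2\|A\|_F^4/m$. The same bound holds for $\hat G_k$, with $m/2$ in place of $m$. For some $\eta\to0$, the preceding argument thus applies to both $\hat G-G$ and $\hat G_k-G$ with probability tending to one. Call the resulting vectors $z_0$ and $z_k$. With the array $a_{ij}=R(A_iA_j^\top+A_jA_i^\top)v$, identity (2) gives
$$
\|z_0-W_0\|\le4\eta\|W_0\|,\qquad\|z_k-z_0-W_k\|\le4\eta(2\|W_0\|+\|W_k\|).
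$$

For $z,z'\perp v$, the parallelogram spanned by $v+z$ and $v+z'$ has area between $\|z-z'\|$ and $\|v+z\|\|z-z'\|$. If both vectors $z,z'$ have norm at most $2\eta$, the sine of the angle between $v+z$ and $v+z'$ is therefore $\{1+O(\eta^2)\}\|z-z'\|$. This gives (4) with $\rho=0$. ∎
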